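# SMALL AUTOMORPHISMS WITH NON-ZERO WHITEHEAD TORSION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Over a fixed finite polyhedron, a sufficiently well controlled homotopy equivalence is simple. We show that this principle has no dimension-free form. Round lens spaces of large dimension carry arbitrarily thin $h$-cobordisms with torsion of infinite order. For every finite group, a subgroup of finite index in the Whitehead group, and all of the reduced projective class group, can be represented with any prescribed control. For abelian groups, the torsions which admit every degree of control are exactly those of finite order.

CONTENTS

1. Introduction
2. Geometric modules on $G$-graphs
3. Classes of finite order
4. Classes of infinite order
5. A $p$-adic obstruction
6. Applications to lens spaces

## 1. INTRODUCTION.

**1.1. The main results.** Let $B_n^{2k-1}$ be the quotient of the round unit sphere in $\mathbb C^k$ by the $n$-th roots of unity. Its curvature is $1$ and its injectivity radius is $\pi/n$, for every $k\ge 2$. An $h$-cobordism $(W;B,B')$ is an *$\epsilon$-$h$-cobordism over $B$* if there are a retraction $W\to B$ and strong deformation retractions of $W$ onto $B$ and onto $B'$, all of whose tracks have images of diameter $<\epsilon$ in $B$.

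**Theorem 1.1.** *There is a universal constant $C$ with the following property. Let $n\notin\{1,2,3,4,6\}$, let $0<\epsilon\le\pi/n$, and let $k\ge C/\epsilon^2$. Then $B=B_n^{2k-1}$ carries smooth $\epsilon$-$h$-cobordisms $(W;B,B')$ whose torsion has infinite order. Infinitely many homeomorphism types of manifolds $B'$ occur, and each of them is the image of a map from $B$ whose point inverses have diameter $<2\epsilon$.*

The source of this result is algebraic. Let $G$ be a finite group. Give $G^k$ the diagonal action and the Hamming metric, so that each $g\ne1$ moves every point a distance $k$. An *$r$-automorphism on $G^k$* is an equivariant automorphism of a free abelian group with basis elements placed on $G^k$, such that neither it nor its inverse moves a basis element more than $r$. Idempotents are treated in the same way. Precise definitions are in Section 2.

**Theorem 1.2.** *Let $G$ be a finite group.*

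(a) *For every $k\geq 1$, the torsions of the $16$-automorphisms on $G^k$ form a subgroup of finite index in $Wh(G)$.*

(b) *There is an $r$, depending only on $G$, such that for every $k\geq 1$ each element of $\tilde K_0(\mathbb ZG)$ is represented by an $r$-idempotent on $G^k$. If $G$ is abelian, the same holds for $SK_1(\mathbb ZG)$ and $r$-automorphisms.*

Let $Wh(G)_\ell$ consist of the torsions of $1$-automorphisms on graphs in which each $g\neq1$ moves every vertex at least $\ell$. By Theorem 1.2, this subgroup has finite index for every $\ell$. The next theorem shows that the index tends to infinity with $\ell$ whenever $Wh(G)$ is infinite.

**Theorem 1.3.** *For every finite group $G$, one has $\bigcap_\ell Wh(G)_\ell\subseteq SK_1(\mathbb ZG)$. Equality holds if $G$ is abelian.*

The groups $Wh(B;p)_\epsilon$ and $\tilde K_0(B;p)_\epsilon$ of Anderson, Connolly and Munkholm [ACM, Section 3] are built from finitely generated geometric modules, so their definition makes sense for any metric space $B$. Let $B_n^\infty$ be the lens space formed from the unit sphere of complex Hilbert space.

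**Corollary 1.4.** *If $n\notin\{1,2,3,4,6\}$, then $\lim^1 Wh(B_n^\infty;id)_\epsilon$ is uncountable. Moreover, for every $\epsilon>0$, forgetting control gives surjections*

$$\tilde K_0(B_{23}^\infty;id)_\epsilon\to\tilde K_0(\mathbb Z[\mathbb Z/23])\cong\mathbb Z/3,\qquad Wh((B_3^\infty)^3;id)_\epsilon\to Wh((\mathbb Z/3)^3)\cong(\mathbb Z/3)^3 .$$

**Remarks: 1)** The ground ring is $\mathbb Z$ and the control map is the identity. Neither local fundamental groups nor negative $K$-groups of the coefficients are involved.

**2)** We do not determine $\bigcap_\ell Wh(G)_\ell$ for all non-abelian $G$, and we do not claim that the rate $k\sim\epsilon^{-2}$ in Theorem 1.1 is optimal. $\square$

**1.2. Background.** Connell and Hollingsworth [CH] introduced geometric groups in order to explain why small maps should have zero torsion. This principle became the basis of controlled topology. Chapman [Ch] proved that homeomorphisms are simple, and Ferry [F1] proved the same for sufficiently small homotopy equivalences. For a closed manifold $B$ of dimension at least $5$, there is moreover an $\epsilon>0$ for which the following hold.

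(A) Every $\epsilon$-$h$-cobordism over $B$ is a product [Q1].

(B) Every $\epsilon$-homotopy equivalence from a closed manifold to $B$ is homotopic to a homeomorphism [CF].

(C) Every map from $B$ onto a closed manifold of the same dimension, with point inverses of diameter $<\epsilon$, is homotopic to a homeomorphism [F2].

Algebraic proofs of the underlying vanishing theorems are given in [Q1] and [RY]. In [ACM], the $\epsilon$-controlled groups are compared with a homology theory. The difference is a $\lim^1$ term, and the squeezing statements in Section 7 of that paper are designed to make it vanish. Squeezing over finite complexes is developed further in [Q2].

In all these results $\epsilon$ depends on $B$. One restriction is obvious: $\epsilon$ must be small compared with the essential loops in $B$. The algebraic proofs impose another, because they proceed by induction over cells and lose control at each step. The question addressed here is whether this second restriction is real. Does torsion vanish as soon as the control is small compared with the injectivity radius?

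Theorem 1.1 says that it does not, even in constant curvature. For $B_n^{2k-1}$, with $n$ as in that theorem, the best constant in each of (A), (B) and (C) is $O(k^{-1/2})$. Corollary 1.4 shows that in infinite dimensions the $\lim^1$ term of [ACM] is non-zero even for the identity map of a space form.

**1.3. Historical remarks and acknowledgements.** The closest earlier results known to us are the flexible manifolds of Dranishnikov, Ferry and Weinberger [DFW] and Yu's sequence of spheres of growing dimension [Yu]. These show that assembly can fail without bounded geometry, in the periodic theories of surgery and of operator algebras. We know of no earlier examples of small automorphisms with non-zero Whitehead torsion.

The proofs borrow several ideas. The use in Section 3 of low degree polynomials modulo $p$ on a Hamming cube is familiar from Frankl and Wilson [FW]. Section 4 uses Clifford modules [ABS] in the form of matrix factorizations [Ei]. The fact behind Lemma 4.2, that an algebraic number has no absolute differential and so kills deformation obstructions, belongs to the infinitesimal theory of cycles [GG], [BEK]. Section 5 combines Atiyah's cyclic power operations [At] with a Frobenius congruence of the kind behind the integral logarithm of Oliver and Taylor [Ol].

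## 2. GEOMETRIC MODULES ON $G$-GRAPHS.

Throughout, $G$ is a finite group of order $n$. A *$G$-graph* is a finite graph $X$ with an action of $G$ which is free on vertices. It has the path metric $d$, possibly with infinite values, and the *systole*

$$\operatorname{sys}X=\min\{d(x,gx)\mid x\in X,\ g\ne1\}.$$

The Hamming graph $G^k$ has systole $k$ when $G\neq 1$.

Let $R$ be a commutative ring; unless specified otherwise, $R=\mathbb Z$. A *geometric module* on $X$ is a module $R[S]$, where $S$ is a finite $G$-set with an equivariant map to the vertices of $X$. It is a based free $RG$-module. An $RG$-linear map of geometric modules has *radius $\le r$* if its matrix coefficients vanish on pairs of basis elements at distance $>r$. An *$r$-idempotent* is an idempotent of radius $\le r$. An *$r$-automorphism* is an automorphism $u$ such that $u$ and $u^{-1}$ have radius $\le r$.

For fixed $X$ and $r$, the classes of $r$-automorphisms form a subgroup of $Wh(G)$, by direct sums and inverses. The classes of $r$-idempotents form a subgroup of $\tilde K_0(\mathbb ZG)$, by direct sums and complements. Taking disjoint unions of graphs shows that $Wh(G)_\ell$ is a subgroup. An $r$-automorphism on $X$ has torsion in $Wh(G)_\ell$ if $\operatorname{sys}X\ge r\ell$, as one sees by joining all pairs of vertices at distance $\le r$.

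We use the following standard facts, for which see [Sw], [Ba] and [Ol]. Here $\mathbb Z_{(m)}$ is obtained from $\mathbb Z$ by inverting all primes not dividing $m$.

(F1) The group $\tilde K_0(\mathbb ZG)$ is finite. Every finitely generated projective $\mathbb ZG$-module becomes free over $\mathbb Z_{(m)}G$.

(F2) The group $Wh(G)$ is finitely generated, and its torsion subgroup is $SK_1(\mathbb ZG)=\operatorname{Ker}[K_1(\mathbb ZG)\to K_1(\mathbb QG)]$. For abelian $G$, this is the kernel of the determinant.

(F3) The vector space $Wh(G)\otimes\mathbb Q$ is generated by induction from cyclic subgroups, and is detected by restriction to them.

For $1\le i\le k$, let $\nu_i$ be the endomorphism of $\mathbb Z[G^k]$ which replaces the $i$-th coordinate by the sum of all group elements. The $\nu_i$ commute, are equivariant, have radius $\le 1$, and satisfy $\nu_i^2=n\nu_i$.

## 3. CLASSES OF FINITE ORDER.

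This section proves Theorem 1.2(b). For $i=0,1$ and a prime $p\nmid n$, let $t_p:K_i(\mathbb F_pG)\to K_i(\mathbb ZG)$ be the transfer, defined by projective resolutions. We write $\tilde K_1(\mathbb ZG)=Wh(G)$.

**Proposition 3.1.** *Let $y\in K_i(\mathbb F_pG)$, and suppose that $t_p(y)$ has finite order prime to $p$ in $\tilde K_i(\mathbb ZG)$. Then there is an $r$ such that, for every $k$, this class is represented on $G^k$ by an $r$-idempotent if $i=0$, and by an $r$-automorphism if $i=1$.*

**Proof:** Put $\sigma=\nu_1+\dots+\nu_k$. Since $\nu_j^p=n^{p-1}\nu_j$, we have $\sigma^p\equiv\sigma \pmod p$. Therefore the torsion free ring

$$\Lambda=\mathbb Z[s,f]/(s^p-s-pf)$$

acts on $\mathbb Z[G^k]$ by $s\mapsto\sigma$ and $f\mapsto(\sigma^p-\sigma)/p$. Each element of $\Lambda$ acts with a radius bounded independently of $k$.

The functor $P\mapsto P\otimes_\Lambda\mathbb Z[G^k]$, with the diagonal $G$-action, induces

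$$\Phi_k:K_i(\Lambda G)\to K_i(\mathbb ZG).$$

It takes $\Lambda G$ to $\mathbb ZG\otimes\mathbb Z[G^k]$, which is geometric if $g\otimes x$ is placed at $x$. A fixed matrix over $\Lambda G$ therefore gives maps of bounded radius. So for fixed $z\in K_i(\Lambda G)$, the classes $\Phi_k(z)$ have representatives whose radius is independent of $k$.

The ring $\Lambda/p$ is a product of factors $\Lambda_j=\Lambda/(p,s-j)$, for $j\in\mathbb F_p$. If $V$ is a finite $\mathbb F_pG$-module, then $V\otimes\Lambda_j$ is a summand of a finite sum of copies of $\Lambda G/p$. It thus has a finitely generated projective resolution of length one. Let $y_j\in K_i(\Lambda G)$ be the image of $y$ under the exact functor $V\mapsto V\otimes\Lambda_j$. Because $\mathbb Z[G^k]$ has no $p$-torsion, $\operatorname{Tor}_1^\Lambda(\Lambda_j,\mathbb Z[G^k])=0$. Hence

$$\Phi_k(y_j)=t_p(y\cdot[E_j]),$$

where $E_j$ is the $j$-eigenspace of $\sigma$ on $\mathbb F_p[G^k]$.

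Let $\rho$ be the class of the regular representation. On $\mathbb F_pG$, the sum of all group elements acts by $n$ on the trivial summand and by $0$ on its complement. So, with $z^p=1$,

$$\sum_j[E_j]z^j=(z^n+\rho-1)^k .$$

Define integers $c_j$ by $\sum c_jz^j=(z^n-1)^k$. Since $\rho^2=n\rho$, we get $[E_j]\in c_j+\mathbb Z\rho$. The class $t_p(y\cdot \rho)$ is induced from the trivial group, so

$$\Phi_k(y_j)=c_j\,t_p(y)\quad\text{in }\tilde K_i(\mathbb ZG).$$

No prime $l\ne p$ divides all the $c_j$, because $z^n-1$ is a non-zero element of the reduced ring $\mathbb F_l[z]/(z^p-1)$. Their greatest common divisor is therefore a power of $p$. It follows that $t_p(y)$ is an integral combination of the classes $\Phi_k(y_j)$. The $y_j$ do not depend on $k$, and forming integral combinations does not increase the radius. $\square$

**Proof of Theorem 1.2(b):** Let $m=n\cdot|\tilde K_0(\mathbb ZG)|\cdot|SK_1(\mathbb ZG)|$. Localization and dévissage give exact sequences

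$$\bigoplus_{p\nmid m}K_i(\mathbb F_pG)\xrightarrow{\ (t_p)\ }K_i(\mathbb ZG)\to K_i(\mathbb Z_{(m)}G),\qquad i=0,1.$$

For $i=0$, the kernel of the right hand map contains all classes of rank zero, by (F1). For $i=1$, it is contained in $SK_1(\mathbb ZG)$. It equals $SK_1(\mathbb ZG)$ when $G$ is abelian, since $\mathbb Z_{(m)}G$ is then commutative and semilocal.

Thus each class in question is a finite sum of classes $t_p(y)$ with $p\nmid m$. These have order prime to $p$ by the choice of $m$, so Proposition 3.1 applies. There are only finitely many classes to represent, so one $r$ serves for all. $\square$

## 4. CLASSES OF INFINITE ORDER.

This section proves Theorem 1.2(a). Until the last paragraph, $G$ is cyclic, $n\ge2$ and $k\ge2$.

Put $M=\mathbb Z[1/n][G^k]$ and $e_i=\nu_i/n$. The $e_i$ are commuting idempotents. By an *order* we mean a commutative ring $A$, finitely generated and free over $\mathbb Z$, such that $A\otimes\mathbb Q$ is a product of fields. For $A$-modules $V$ and $V'$, a map $V\otimes M\to V'\otimes M$ has *degree $\le d$* if it is a sum of maps

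$$\varphi\otimes e_{i_1}\cdots e_{i_j},\qquad \varphi\in\operatorname{Hom}_A(V,V'),\quad 0\le j\le d.$$

Degrees are subadditive under composition.

Such a map $u$ commutes with the action of $G$ on $M$. For a ring homomorphism $\chi:A\to\mathbb C$, we write $u_\chi$ for the map obtained by extending scalars. For a character $\psi$ of $G$, we write $\det_\psi$ for the determinant on the $\psi$-isotypic part.

**Proposition 4.1.** *Let $A$ be an order and let $\tau\in A^\times$. There are an integer $N\ne0$ and an automorphism $u$ of some $A^t\otimes M$ such that $u$ and $u^{-1}$ have degree $\le8$, and*

$$\det{}_1(u_\chi)=\chi(\tau)^N\det{}_\psi(u_\chi)\tag{1}$$

*for every $\chi:A\to\mathbb C$ and every character $\psi\ne1$.*

The proof occupies Sections 4.1–4.3. We turn vector bundles on a non-reduced quadric into idempotents of degree $\le 4$, and apply this construction to a class in $K_1$.

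**4.1. A class on the double quadric.** Let $a_1,b_1,\dots,a_k,b_k$ be homogeneous coordinates on $\mathbb P^{2k-1}_{\mathbb Z}$, and put

$$q=\sum a_ib_i,\qquad Q=\{q=0\},\qquad Q'=\{q^2=0\}.$$

Both schemes are flat over $\mathbb Z$, and $Q$ is smooth. The linear subspace $\Pi=\{b_1=\dots=b_k=0\}\cong\mathbb P^{k-1}$ defines a class $\theta=[\mathcal O_\Pi]\in K_0(Q)$. A subscript $A$ denotes base change.

**Lemma 4.2.** *For some $m\ge1$, the class $m(\tau\cdot\theta)\in K_1(Q_A)$ is the restriction of a class $\xi\in K_1(Q'_A)$.*

**Proof:** Let $E$ be the fibre of the Chern character $K(-)_{\mathbb Q}\to HN(-\otimes\mathbb Q/\mathbb Q)$ to negative cyclic homology. It is a localizing invariant. By Goodwillie's theorem, $E(R)\to E(R/I)$ is an equivalence for every nilpotent ideal $I$; see [Go], and [LT, Introduction] for this formulation. Localizing invariants satisfy Zariski Mayer–Vietoris [TT], so $E(Q'_A)\to E(Q_A)$ is an equivalence.

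The algebra $A\otimes\mathbb Q$ is étale over $\mathbb Q$. Its Hochschild homology is therefore concentrated in degree zero, and $HN_1(A\otimes\mathbb Q/\mathbb Q)=0$. So the rational class of $\tau$ lifts to $E_1(A)$.

Each vector bundle on $Q$ gives, by tensor product, an exact functor from perfect complexes over $A$ to perfect complexes on $Q_A$. By naturality, $\tau\cdot\theta$ lifts to $E_1(Q_A)=E_1(Q'_A)$, and hence to $K_1(Q'_A)\otimes\mathbb Q$. $\square$

Nenashev [Ne] proved that every element of $K_1$ of an exact category is the class of a *double short exact sequence*, that is, of two short exact sequences on the same three objects. This class is natural for exact functors. For vector spaces, splittings of the two sequences determine an automorphism of the middle term. The class is then the determinant of this automorphism, or its inverse, according to one's convention.

We represent $\xi$ by two exact sequences of vector bundles on $Q'_A$,

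$$0\to F'\xrightarrow{\alpha_\mu}F\xrightarrow{\beta_\mu}F''\to0,\qquad\mu=1,2.\tag{2}$$

**4.2. The automorphism.** Let $\Omega=\Omega^+\oplus\Omega^-$ be the exterior algebra on $\mathbb Z^k$, split into its even and odd parts. Let $\omega_i$ and $\iota_i$ be exterior multiplication and contraction by the $i$-th basis vector. Define an operator on $\mathbb Z[a,b]\otimes\Omega\otimes M$ by

$$c=\sum_{i=1}^k\big(e_ia_i+(1-e_i)b_i\big)\,\omega_i+\big(e_ib_i+(1-e_i)a_i\big)\,\iota_i .\tag{3}$$

The product of the coefficients of $\omega_i$ and $\iota_i$ is $a_ib_i$, so the Clifford relations give $c^2=q$.

For a vector bundle $F$ on $Q'_A$, put $V_j=H^0(F(j))$ and $\bar V_j=H^0(F|_{Q_A}(j))$. For all large $j$, the higher cohomology of these sheaves vanishes. Since they are flat over $A$, the modules $V_j$ and $\bar V_j$ are then finitely generated projective and commute with base change. Moreover

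$$0\to\bar V_{j-2}\to V_j\to\bar V_j\to0$$

is exact, and multiplication by $q$ is the composite $V_{j-2}\to\bar V_{j-2}\to V_j$. Choosing splittings, we obtain $A$-linear maps $\kappa:V_j\to V_{j-2}$ such that

$$qx=0\ \Longrightarrow\ x=q\kappa x.\tag{4}$$

Put $U_j=V_j\otimes\Omega^\pm\otimes M$, with the sign $(-1)^j$. Then $c:U_j\to U_{j+1}$ has degree $\le1$, and $c^4=0$. The map $\kappa$ extends to $U_j$ with degree $0$, and (4) continues to hold.

We now fix a large even $j$. It is chosen large enough for the three bundles in (2), and for the finitely many further applications of Serre's vanishing theorem below. Let

$$P(F)=\operatorname{Coker}[c:U_{j-1}\to U_j].$$

**Lemma 4.3.** *In $U_j$ one has $\operatorname{Im}c=\operatorname{Ker}c^3$. There is a map $h:U_j\to U_{j-1}$ of degree $\le3$ such that $\pi=1-ch$ is an idempotent with kernel $\operatorname{Im}c$. In particular, $\operatorname{Im}\pi\cong P(F)$.*

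**Proof:** Suppose $c^3x=0$. Applying (4) to $cx$ gives $cx=c^2\kappa cx$. Thus $y=x-c\kappa cx$ satisfies $cy=0$, and (4) gives $y=c^2\kappa y$. Therefore $x=chx$, where

$$h=\kappa c+c\kappa-c\kappa c\kappa c .$$

Since $\operatorname{Im}c\subseteq\operatorname{Ker}c^3$, all the assertions follow. $\square$

We use the same letters $c,h,\pi$ for each of the three bundles, and primes to distinguish the modules $U_j$.

**Lemma 4.4.** *Each sequence in (2) induces a split exact sequence*

$$0\to P(F')\to P(F)\to P(F'')\to0.$$

*It has a section and a complementary retraction which are induced by maps $s_\mu:U''_j\to U_j$ and $r_\mu:U_j\to U'_j$ of degree $\le4$.*

**Proof:** We omit $\mu$. The sequences $0\to V'_i\to V_i\to V''_i\to0$ are split exact for all large $i$. Choose $A$-linear sections $s^0$ and retractions $r^0$, and put

$$s=s^0\pi,\qquad r=r^0(1-s^0\pi\beta-cs^0h\beta).$$

The map $s$ kills $\operatorname{Im}c$, so it passes to cokernels. Since $\beta s=\pi$, it induces a section.

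The maps $\alpha$ and $\beta$ commute with $c$. Hence the parenthesis in the formula for $r$ is killed by $\beta$, and

$$\alpha r+s\beta=1-cs^0h\beta,\qquad r\alpha=1.\tag{5}$$

If $x\in\operatorname{Im}c$, then (5) gives $\alpha rx\in\operatorname{Im}c$, so $\alpha c^3rx=0$. As $\alpha$ is injective, Lemma 4.3 gives $rx\in\operatorname{Im}c$. Thus $r$ also passes to cokernels, where (5) supplies the remaining identities of a splitting. $\square$

It follows that $\alpha_1r_2+s_1\beta_2$ induces an automorphism of $P(F)$, whose inverse is induced by $\alpha_2r_1+s_2\beta_1$. Define

$$u=\pi(\alpha_1r_2+s_1\beta_2)+(1-\pi):U_j\to U_j .$$

This is the automorphism just described on $\operatorname{Im}\pi$, and the identity on $\operatorname{Ker}\pi$. Its inverse is obtained by interchanging the indices $1$ and $2$. Both have degree $\le8$. By adding an identity map, we may replace the projective module $V_j\otimes\Omega^+$ by a free module $A^t$.

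**4.3. The determinants.** Fix one of the finitely many homomorphisms $\chi:A\to\mathbb C$, and work over $\mathbb C$. Decompose

$$M\otimes\mathbb C=\bigoplus_{I\subseteq\{1,\dots,k\}}M_I,$$

where $e_i$ acts on $M_I$ by $0$ for $i\in I$ and by $1$ for $i\notin I$. The character of $M_I$ is $(\rho-1)^{|I|}$, which is congruent to $(-1)^{|I|}$ modulo $\mathbb Z\rho$. Thus, for $\psi\ne1$,

$$(\text{multiplicity of }1\text{ in }M_I)-(\text{multiplicity of }\psi\text{ in }M_I)=(-1)^{|I|}.\tag{6}$$

On the summand $M_I$, the operator $c$ is $c_I\otimes1$. Here $c_\emptyset=\sum(a_i\omega_i+b_i\iota_i)$, and $c_I$ is obtained by interchanging $a_i$ and $b_i$ for $i\in I$. The sheaves

$$\mathcal S^\pm=\operatorname{Coker}[c_\emptyset:\Omega^\mp\otimes\mathcal O(-1)\to\Omega^\pm\otimes\mathcal O]$$

are the two spinor bundles on $Q_{\mathbb C}$. The odd invertible operator $\omega_i-\iota_i$ conjugates $c_I$ to $-c_{I\triangle\{i\}}$. So the cokernel of $c_I:\Omega^-\otimes\mathcal O(-1)\to\Omega^+\otimes\mathcal O$ is $\mathcal S^{\pm}$, with the sign $(-1)^{|I|}$. By Serre's theorem, there are isomorphisms

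$$P(F)\otimes_\chi\mathbb C\cong\bigoplus_IH^0(F_\chi\otimes\mathcal S^{\pm}(j))\otimes M_I$$

with these same signs, natural in the three bundles of (2).

The sheaves on the right have no higher cohomology. Applying $H^0(-\otimes\mathcal S^\pm(j))$ to (2) therefore gives a double short exact sequence of vector spaces. Its class $d_\pm\in K_1(\mathbb C)=\mathbb C^\times$ is the direct image of $\xi_\chi|_{Q_{\mathbb C}}\cdot[\mathcal S^\pm(j)]$. By Lemma 4.2 and the projection formula,

$$d_\pm=\chi(\tau)^{m\,n_\pm},$$

where $n_\pm$ is the Euler characteristic of $\mathcal S^\pm(j)|_\Pi$.

On $\Pi$, the operator $c_\emptyset$ is the Koszul differential. Hence $\mathcal S^+|_\Pi$ and $\mathcal S^-|_\Pi$ are the even and odd parts of the exterior algebra of $\mathcal T=\mathcal O^k/\mathcal O(-1)$. This bundle has rank $k-1$ and has a section with a single transverse zero. So in $K_0(\Pi)$,

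$$\sum_i(-1)^i[\wedge^i\mathcal T]=(-1)^{k-1}[\det\mathcal T]\sum_i(-1)^i[\wedge^i\mathcal T^*]=(-1)^{k-1}[\mathcal O_{\rm point}].$$

Therefore $n_+-n_-=(-1)^{k-1}$. By (6) and the construction of $u$,

$$\det{}_1(u_\chi)/\det{}_\psi(u_\chi)=(d_+/d_-)^{\pm2^{k-1}}=\chi(\tau)^{\pm2^{k-1}m},$$

with signs independent of $\chi$ and $\psi$. This proves Proposition 4.1. $\square$

**4.4. Proof of Theorem 1.2(a).** It remains to remove the denominators. Let $v$ be a unit of $\mathbb ZG$ with $v\equiv1\pmod{n^{16}}$. Every unit has a positive power of this kind. Apply Proposition 4.1 to

$$A=\{(x,y)\in\mathbb ZG\times\mathbb ZG\mid x\equiv y \bmod n^{16}\},\qquad\tau=(v,1).$$

The two projections $A\to\mathbb ZG$ take $u$ to automorphisms $u_1,u_2$ of $(\mathbb ZG)^t\otimes M$. Their difference is $n^{16}$ times a map of degree $\le8$. Put

$$w=u_1u_2^{-1}=1+(u_1-u_2)u_2^{-1}.$$

Then $w-1$ is $n^{16}$ times a map of degree $\le16$, and the same holds for $w^{-1}-1$. Since each $ne_i$ is integral, $w$ and $w^{-1}$ preserve the lattice $(\mathbb ZG)^t\otimes\mathbb Z[G^k]$.

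Give this lattice the diagonal $G$-action, and place its basis elements according to the factor $G^k$. Then $w$ is a $16$-automorphism on $G^k$.

For a character $\chi$ of $G$, let $w_\chi$ be obtained by applying $\chi$ to the factor $\mathbb ZG$. By (1), there is a number $\delta_\chi$ such that $\det_\psi(w_\chi)=\delta_\chi$ for all $\psi\ne1$, while $\det_1(w_\chi)=\chi(v)^N\delta_\chi$. Let $\det w\in(\mathbb ZG)^\times$ be the determinant for the diagonal action. For every character $\eta$,

$$\eta(\det w)=\prod_\chi\det{}_{\eta\chi^{-1}}(w_\chi)=\eta(v)^N\prod_\chi\delta_\chi .$$

Thus $v^{-N}\det w$ is a scalar. It is also a unit of $\mathbb ZG$, so $\det w=\pm v^N$. By (F2), the theorem follows for cyclic groups.

For general $G$ and a cyclic subgroup $H$, the inclusion $H^k\subseteq G^k$ is isometric. Induction therefore takes $16$-automorphisms on $H^k$ to $16$-automorphisms on $G^k$, and (F2) and (F3) finish the proof. The case $k=1$ is trivial. $\square$

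## 5. A $p$-ADIC OBSTRUCTION.

This section proves Theorem 1.3. The inclusion $SK_1(\mathbb ZG)\subseteq\bigcap_\ell Wh(G)_\ell$ for abelian $G$ follows from Theorem 1.2(b). We must show that every $x\in\bigcap_\ell Wh(G)_\ell$ has finite order. Restriction to a subgroup does not decrease systoles, so by (F3) we may assume that $G$ is cyclic.

Choose an odd prime $p\equiv1\pmod n$ and a primitive $p$-th root of unity $\zeta$. Put $R=\mathbb Z_p[\zeta]$ and $\varpi=1-\zeta$. The characters of $G$ take values in $\mathbb Z_p^\times$. For an automorphism $T$ of an $RG$-lattice and for $g\in G$, define

$$\lambda_g(T)=\sum_\psi\psi(g)\log\det{}_\psi(T),$$

using the $p$-adic logarithm. This is additive for composites and for block triangular matrices. The logarithm kills roots of unity, so $\lambda_g$ is defined on $Wh(G)$. Put

$$b(\ell)=\max_{t\ge\ell/2}|\varpi^t/t|_p,$$

which tends to $0$ as $\ell\to\infty$.

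**Lemma 5.1.** *Let $T,T'$ be automorphisms of a geometric $RG$-module on a graph of systole $\ge\ell$. Suppose that $T^{-1}$ and $T'$ have radius $\le1$, and that $T\equiv T'\pmod\varpi$. Then $|\lambda_g(T')-\lambda_g(T)|_p\le b(\ell)$ for $g\ne1$.*

**Proof:** Write $T^{-1}T'=1+\varpi Y$, where $Y$ has radius $\le2$. The difference in question is

$$\sum_{t\ge1}(-1)^{t-1}\frac{\varpi^t}{t}\operatorname{tr}_R(gY^t).$$

If $2t<\ell$, all diagonal entries of $gY^t$ vanish. $\square$

**Proposition 5.2.** *If $x\in Wh(G)_\ell$ and $g\ne1$, then $|\lambda_g(x)|_p\le b(\ell/p)$.*

**Proof:** Represent $x$ by a $1$-automorphism $u$ of $\mathbb Z[S]$ on a graph $X$ of systole $\ge\ell$. Let $\sigma$ be the cyclic permutation of the factors of $R[S^p]$. Let $U_0$ and $U_1$ be its eigenlattices for the eigenvalues $1$ and $\zeta$, and let $T_0,T_1$ be the restrictions of $u^{\otimes p}$ to them. We compute $\lambda_g(T_0)-\lambda_g(T_1)$ in two ways.

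First extend scalars to an algebraic closure. Determinants are unchanged if $u$ is replaced by its semisimple part, so we may choose a basis of common eigenvectors of $u$ and $G$. Each free $\sigma$-orbit of tensor monomials contributes equally to $\lambda_g(T_0)$ and $\lambda_g(T_1)$. A vector with character $\psi$ and eigenvalue $a$ contributes in addition, through its $p$-th tensor power, the term $\psi(g)^p\log a^p=p\,\psi(g)\log a$ to $\lambda_g(T_0)$. Hence

$$\lambda_g(T_0)-\lambda_g(T_1)=p\,\lambda_g(u).\tag{7}$$

For the second computation, let $X'$ be the graph whose vertices are the $\sigma$-orbits in $X^p$. Join two orbits if they have representatives whose corresponding coordinates are at distance $\le1$. Suppose that $g\ne1$ moves the orbit of $(x_i)$ a distance $D$. Then for some $s$ we have $d(x_i,gx_{i+s})\le D$ for all $i\in\mathbb Z/p$. Iterating $p$ times and using $g^p=g$ gives $d(x_i,gx_i)\le pD$. So $X'$ is a $G$-graph of systole $\ge\ell/p$.

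The group $G\times\langle\sigma\rangle$ acts freely on the non-constant tuples in $S^p$. Choose a $G$-invariant set $Z$ of representatives for their $\sigma$-orbits. Then:

- $U_1$ has the basis $\sum_i\zeta^{-i}\sigma^iz$, for $z\in Z$;
- $U_0$ has the basis consisting of the $\sum_i\sigma^iz$, for $z\in Z$, and the $s^{\otimes p}$, for $s\in S$.

In these bases, $T_0$ and $T_1$ are $1$-automorphisms on $X'$. Modulo $\varpi$, the basis of $U_1$ coincides with the first part of the basis of $U_0$. The block of $T_0$ on the second part has entries $u_{st}^p\equiv u_{st}$. Consequently

$$T_0\equiv\begin{pmatrix}T_1&*\\0&u\end{pmatrix}\pmod\varpi,$$

where $*$ is the corresponding block of $T_0$. Lemma 5.1 gives

$$|\lambda_g(T_0)-\lambda_g(T_1)-\lambda_g(u)|_p\le b(\ell/p).$$

Compare this with (7), and note that $p-1$ is a $p$-adic unit. $\square$

If $x\in Wh(G)_\ell$ for all $\ell$, then $\lambda_g(x)=0$ for all $g\ne1$. By Fourier inversion, $\log\psi(\det x)$ is independent of $\psi$. For $\psi=1$ it is $\log(\pm1)=0$. Thus every $\psi(\det x)$ is a root of unity, and $\det x$ has finite order. By (F2), this proves Theorem 1.3. $\square$

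## 6. APPLICATIONS TO LENS SPACES.

**6.1. From Hamming graphs to spheres.** Let $G$ be the group of $n$-th roots of unity. The map

$$G^k\to S^{2k-1},\qquad(g_1,\dots,g_k)\mapsto k^{-1/2}(g_1,\dots,g_k)\tag{8}$$

is equivariant, and takes adjacent vertices to points at distance $\le\pi/\sqrt k$.

By a *$\delta$-automorphism on a Riemannian manifold $B$* we mean points $x_1,\dots,x_t\in B$ and mutually inverse integer matrices $u,v$ whose $(i,j)$ entries vanish when $d(x_i,x_j)>\delta$. If $\delta$ is small compared with the injectivity radius, shortest geodesics turn $u$ into a path matrix in the sense of [ACM]. It then has a torsion in $Wh(\pi_1B)$, computed by lifting to the universal cover.

For large $k$, the map (8) converts an $r$-automorphism on $G^k$ into an $r\pi/\sqrt k$-automorphism on $B_n^{2k-1}$ with the same torsion. The same holds for idempotents. For a product of cyclic groups, one uses (8) on each factor.

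**Proof of Corollary 1.4:** The two surjections follow from Theorem 1.2(b) by letting $k\to\infty$. The first target is the class group of the $23$-rd cyclotomic field. The second equals $SK_1(\mathbb Z[(\mathbb Z/3)^3])$, and is computed in [ADOS].

Now let $G=\mathbb Z/n$ with $n\notin\{1,2,3,4,6\}$, so that $Wh(G)$ is infinite. Let $I_\epsilon$ be the image of $Wh(B_n^\infty;id)_\epsilon$ in $Wh(G)$. It has finite index by Theorem 1.2(a).

An $\epsilon$-automorphism lifts to the Hilbert sphere. There it is a $1$-automorphism on the graph obtained by joining the positions of basis elements at distance $\le\epsilon$. This graph has systole at least $2\pi/(n\epsilon)$. By Theorem 1.3, $\bigcap I_\epsilon$ is finite.

Hence $\lim Wh(G)/I_\epsilon$ is an infinite profinite group, and so is uncountable. Its quotient by the image of $Wh(G)$ is $\lim^1I_\epsilon$, which is thus uncountable too. Finally, $\lim^1$ takes surjections of towers to surjections. $\square$

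**6.2. Thin $h$-cobordisms.** The construction of an $h$-cobordism from a matrix is classical [Mi], as is its controlled form [Q1]. We give the argument because we need a constant which does not depend on the dimension.

**Proposition 6.1.** *There is a universal constant $C_0$ with the following property. Let $B$ be a closed, connected, oriented Riemannian manifold of dimension $m\ge7$ and injectivity radius $>C_0\delta$. Every $\delta$-automorphism $u$ on $B$ is realized by a smooth $C_0\delta$-$h$-cobordism over $B$ with torsion $\pm[u]$.*

**Proof:** Call a set *small* if its image in $B$ has diameter at most a universal multiple of $\delta$. Call a homotopy small if its tracks are small. The multiple will be increased a bounded number of times.

Attach to $B\times I$ a trivial $3$-handle near each $x_j$. This creates a summand $S^3\times S^{m-3}$ in the upper boundary. For each $i$, take $|u_{ji}|$ suitably oriented parallel copies of the $j$-th sphere $S^3$, for all $j$. Tube them together along arcs close to the geodesics from $x_i$. By general position, this gives disjoint framed $3$-spheres, along which we attach $4$-handles. The result is an $h$-cobordism $(W;B,B')$ with torsion $\pm[u]$.

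Small balls in $B$ are contractible. So the projection $B\times I\to B$ extends to a retraction $W\to B$ for which every handle is small.

For both $Y=B$ and $Y=B'$ we have:

$(*)$ *two points of $Y$ which form a small set are joined by a small path in $Y$, and small loops in $Y$ bound small discs in $Y$.*

This is clear for $B$. For $B'$, points and loops can be pushed off the belt spheres, which have codimensions $4$ and $3$, and hence down to $B$. Paths and discs in $B$ can be pushed off the attaching spheres, which have dimensions $2$ and $3$, and hence up to $B'$. These moves take place within handles and along collar lines, so they are small.

Collapsing handles gives a small deformation retraction of $W$ onto a complex $Z$, obtained from $Y$ by attaching small cells of two dimensions $d$ and $d+1$. Here $d=3$ for $Y=B$, and $d=m-3$ for $Y=B'$. The boundary matrix is $u$ or, up to sign, its transpose. Let $Z^d$ be the union of $Y$ and the $d$-cells. It remains to construct a small deformation of $Z$ into $Y$, relative to $Y$.

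We use the following consequence of $(*)$. Every small compact subset of $Y$ lies in small connected subcomplexes $Y_0\subseteq Y_1$ such that $\pi_1Y_0\to\pi_1Y_1$ is trivial. If $d$-cells $\mathcal E$ are attached to $Y_0$, then $\pi_d(Y_0\cup\mathcal E,Y_0)$ is the free $\mathbb Z\pi_1Y_0$-module on these cells. Its map to $\pi_d(Y_1\cup\mathcal E,Y_1)$ therefore factors through homology. So a homological relation carried by a small set holds homotopically in a larger small set. The same applies to $(d+1)$-cells relative to $Z^d$, since cells of dimension $d\ge3$ do not affect fundamental groups.

The inverse matrix expresses each $d$-cell as the boundary of a small $(d+1)$-chain. Hence each $d$-cell deforms into $Y$ by a small homotopy fixing its boundary. Extending over the $(d+1)$-cells gives a small homotopy, relative to $Y$, from $id_Z$ to a map $f$ with $f(Z^d)\subseteq Y$.

The restriction of $f$ to a $(d+1)$-cell is a small relative cycle of $(Z,Y)$. Its class in $H_{d+1}(Z,Z^d)$ is zero, because the boundary matrix is injective. It therefore compresses into $Z^d$ by a small homotopy fixing its boundary. This gives a map $f':Z\to Z^d$ which is homotopic to $id_Z$ by a small homotopy relative to $Y$. The composite $ff'$ retracts $Z$ onto $Y$, and is homotopic to $id_Z$ in the same way. $\square$

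**Proof of Theorem 1.1:** Let $G=\mathbb Z/n$ and $B=B_n^{2k-1}$. By Theorem 1.2(a) and (8), there is a $16\pi/\sqrt k$-automorphism $u$ on $B$ whose torsion $\tau$ has infinite order. The direct sum of $j$ copies of $u$ has the same radius. If $C$ is large enough, then $k\ge4$ and $16\pi C_0/\sqrt k<\epsilon$. Proposition 6.1 then gives $\epsilon$-$h$-cobordisms $(W_j;B,B'_j)$ with torsion $\pm j\tau$, for all $j\ge1$.

Restrict the final map of the deformation onto $B'_j$ to the other end $B$. The resulting map $B\to B'_j$ is a homotopy equivalence of closed manifolds, hence surjective. Its composite with the control map moves points of $B$ less than $\epsilon$. So its point inverses have diameter $<2\epsilon$.

The dimension of $B$ is odd, and conjugation acts trivially on $Wh(G)\otimes\mathbb Q$. By the duality theorem [Mi], the natural equivalence $B'_j\to B$ has torsion $\pm2j\tau$ in $Wh(G)\otimes\mathbb Q$.

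Suppose that $B'_i$ and $B'_j$ are homeomorphic. Homeomorphisms are simple [Ch], so there is a self-equivalence $\phi$ of $B$ with

$$\tau(\phi)=\pm(2j\tau-2i\,\phi_*\tau)\quad\text{in }Wh(G)\otimes\mathbb Q .$$

A self-equivalence of a lens space is determined up to homotopy by its degree and its effect on $\pi_1$. There are thus finitely many $\phi$, and for each $i$ only finitely many $j$ are possible. So the $B'_j$ represent infinitely many homeomorphism types. $\square$
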